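\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[An elementary proof for iterated translated points]
{An elementary proof of Sandon's theorem on iterated translated points in $\R^{2n+1}$ and $\R^{2n}\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Sandon proved that a positive compactly supported contactomorphism of $\R^{2n+1}$ or $\R^{2n}\times S^1$ has infinitely many iterated translated points in the interior of its support. Her argument rests on the theory of contact spectral invariants, in particular on their strict monotonicity and on an energy-capacity inequality. We give a short self-contained proof, whose only topological input is Brouwer's fixed point theorem. A saddle point argument for an explicit function gives every iterate a translated point whose action is non-zero and uniformly bounded, and a look at the iterates of order $m!$ shows that this is enough. One further step removes the positivity assumption.
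\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Viterbo \cite{V}, a compactly supported Hamiltonian symplectomorphism of $\R^{2n}$ other than the identity has infinitely many periodic points in the interior of its support. Sandon \cite{S12} found a contact version of this result, in which fixed points are replaced by translated points. The purpose of this article is to prove her theorem by elementary means.

Let $n\geq 1$ and $S^1=\R/\mathbb{Z}$, and let $M$ be $\R^{2n+1}$ or $\R^{2n}\times S^1$, with the contact form $\alpha=dz-y\,dx$. Throughout, $\phi$ is the time-$1$ map of a compactly supported contact isotopy $\phi_t$ of $M$ with $\phi_0=\id$. Its Hamiltonian $H$ is given by $H_t\circ\phi_t=\alpha(\dot\phi_t)$. If $M=\R^{2n}\times S^1$, the \textit{lift} of $\phi$ is the map obtained by lifting this isotopy to $\R^{2n+1}$, starting at the identity.

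\begin{defi}
Write $\phi^{\ast}\alpha=e^g\alpha$. A point $q=(x,y,z)$ is a \textbf{translated point} of $\phi$ with \textbf{action} $a\in\R$ if $g(q)=0$ and $\phi(x,y,z)=(x,y,z+a)$. For $\R^{2n}\times S^1$ the last equality is required of the lift. A translated point of some $\phi^k$, $k\geq1$, is an \textbf{iterated translated point} of $\phi$. It is \textbf{non-trivial} if $k$ can be chosen so that the action is not zero.
\end{defi}

We call $\phi$ \textit{positive} if $H$ is non-negative and not identically zero. This covers the positive contactomorphisms of \cite{S12}, for which $H$ has to be positive in the interior of its (non-empty) support. As in \cite{S12}, iterated translated points are geometrically distinct when they are distinct points of $M$.

\begin{thm}[Sandon]\label{main}
A positive contactomorphism $\phi$ of $\R^{2n+1}$ or $\R^{2n}\times S^1$ has infinitely many geometrically distinct non-trivial iterated translated points in the interior of its support.
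\end{thm}

The proof in \cite{S12} uses Bhupal's spectral invariant $c^+$ \cite{B}. This is defined by a cohomological minimax, on the basis of the existence \cite{Ch95,C} and uniqueness \cite{V,Th} theorems for generating functions quadratic at infinity. Translated points are told apart by the strict inequalities $c^+(\phi)<c^+(\phi^2)<\cdots$. For $\R^{2n}\times S^1$ one also needs the energy-capacity inequality of \cite{S11,S10}, which comes from conjugation invariance and a triangle inequality for the integer parts of the spectral invariants.

None of these results is used here, for two reasons. The first is that there is no need to compare different iterates. If a periodic point of $\phi$ is a translated point of $\phi^{m!}$ for a large $m$, then its action is either zero or very large. Because of this, Theorem \ref{main} follows in a few lines from the next statement, in which $B$ is the closed ball of radius $R$ centered at the origin of $\R^{2n}$.

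\begin{prop}\label{key}
Let $\phi$ be a positive contactomorphism of $\R^{2n}\times S^1$ whose Hamiltonian is supported in $B\times S^1$. Then every $\phi^k$, $k\geq 1$, has a translated point with action in $(0,\pi R^2]$.
\end{prop}

The second reason is that Proposition \ref{key} does not call for an invariant of contactomorphisms, although it can be deduced from the theory in \cite{S11}. It only asks for one critical value of one function. We write this function down in Section \ref{gf}, find the critical value in Section \ref{existence}, and conclude the proof of Theorem \ref{main} in Section \ref{iterated}.

Since monotonicity has disappeared from the argument, positivity plays only a small role. In Section \ref{general}, which is not needed for Theorem \ref{main}, we remove it.

\begin{thm}\label{all}
The conclusion of Theorem \ref{main} holds for every $\phi\neq\id$.
\end{thm}

I have not seen Theorem \ref{all} in the literature. Using Rabinowitz Floer homology, Albers and Merry \cite{AM} obtained infinitely many iterated translated points for a generic compactly supported contactomorphism of $\R^{2n+1}$. Using spectral invariants, Mazzucchelli and Sandon \cite{MS} recently proved a full analogue of Viterbo's theorem for \textit{flat translated chains}. Such a chain may slide along a Reeb orbit after each application of $\phi$, so it need not give a translated point of an iterate.

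The individual tools below are classical. Our function is built by Chaperon's method of broken geodesics \cite{Ch84,Ch95}, in Bhupal's coordinates \cite{B}. A recursion of the same kind is known as the discrete Herglotz principle \cite{VBS}. Lemma \ref{minimax} is a finite-dimensional case of the ``sandwich'' form of Rabinowitz's saddle point theorem (see Schechter \cite{Sch}), and Hofer and Zehnder \cite{HZ} use a minimax of this type for the Hamiltonian action functional. The idea of bounding a critical value by displacing the support is due to Hofer \cite{H} and Viterbo \cite{V}. In Section \ref{iterated} we combine Viterbo's comparison of bounded actions with linearly growing ones and an observation from \cite[Lemma 3.2]{S12}. The case of $\R^{2n+1}$ is reduced to that of $\R^{2n}\times S^1$, as it is in \cite{MS}. All the steps are proved in full.

\section{Generating functions for contactomorphisms of $\R^{2n}\times S^1$}\label{gf}

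In this section and the next, $M=\R^{2n}\times S^1$, the Hamiltonian $H$ is supported in $B\times S^1$, and $k\geq1$ is fixed. We work with the lifts, which we still denote by $\phi_t$ and $\phi$. Products of vectors are scalar products.

Let $\psi(x,y,z)=(X,Y,Z)$ be a contactomorphism of $\R^{2n+1}$, so that $dZ-Y\,dX=e^g(dz-y\,dx)$. We call $e^g$ its conformal factor. If $(x,y,z)\mapsto(x,Y,z)$ is a diffeomorphism, we define the \textit{generating function} $f$ of $\psi$ by
\begin{equation}\label{f}
f(x,Y,z)=Z-z-Y(X-x).
\end{equation}
Differentiating, we get
\begin{equation}\label{df}
df=(Y-e^gy)\,dx+(x-X)\,dY+(e^g-1)\,dz.
\end{equation}

\begin{lemma}\label{steps}
We can write $\phi^k=\psi_N\circ\cdots\circ\psi_1$, where each $\psi_j$ is a contactomorphism that commutes with $z\mapsto z+1$, is the identity outside $B\times\R$ and has a generating function $f_j$. If $\phi$ is positive then the $f_j$ are non-negative, and not all of them are identically zero.
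\end{lemma}

\begin{proof}
It is enough to factorize $\phi$ and repeat the factors $k$ times. Cut $[0,1]$ into intervals $[s,s']$ so short that $\|d(\phi_t\phi_s^{-1})-\id\|\leq\frac12$ for $t\in[s,s']$, and take the maps $\phi_{s'}\phi_s^{-1}$ as factors. Write $\phi_t\phi_s^{-1}(x,y,z)=(X,Y,Z)$. The map $(x,y,z)\mapsto(x,Y,z)$ is the identity plus a contraction, hence a diffeomorphism, so $\phi_t\phi_s^{-1}$ has a generating function $f^t$. Differentiate \eqref{f} in $t$, with $(x,y,z)$ fixed. Since $\partial_Yf^t=x-X$, the terms containing $\dot Y$ cancel, and we are left with the Hamilton--Jacobi equation
$$
(\partial_tf^t)(x,Y,z)=\dot Z-Y\dot X=H_t(X,Y,Z).
$$
As $f^s=0$, this gives the last assertion.
\end{proof}

The functions $f_j$, the maps $\psi_j-\id$ and the logarithms of the conformal factors are $1$-periodic in $z$ and vanish outside $B\times\R$. In particular they are bounded.

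Let $E=\R^{2nN+1}$, with coordinates $x_1,Y_1,\dots,x_N,Y_N\in\R^n$ and $z_1\in\R$. Put $x_{N+1}=x_1$, and define functions $z_2,\dots,z_{N+1}$ and $S$ on $E$ by
\begin{equation}\label{rec}
z_{j+1}=z_j+Y_j(x_{j+1}-x_j)+f_j(x_j,Y_j,z_j),\qquad S=z_{N+1}-z_1.
\end{equation}
Then $S$ is $1$-periodic in $z_1$. We will also use the linear coordinates
$$
b=(x_1,Y_N,z_1),\qquad u=(x_{j+1}-x_j)_{j<N},\qquad v=(Y_j-Y_N)_{j<N}
$$
on $E$. Since $\sum_{j=1}^N(x_{j+1}-x_j)=0$, we have
\begin{equation}\label{quad}
S=uv+\sum_{j=1}^Nf_j(x_j,Y_j,z_j),
\end{equation}
so $S-uv$ is bounded.

A point of $E$ describes a broken orbit. Indeed, for $1\leq j\leq N$ there is a unique $y_j$ such that $\psi_j$ maps $q_j=(x_j,y_j,z_j)$ to a point of the form $(X_j,Y_j,Z_j)$. We write
$$
p_j=(x_j,y_j),\qquad P_j=(X_j,Y_j)
$$
for the projections of $q_j$ and $\psi_j(q_j)$ to $\R^{2n}$. Let $e^{g_j}$ be the conformal factor of $\psi_j$ at $q_j$, and put $\lambda_j=e^{g_{j+1}+\cdots+g_N}$ for $0\leq j\leq N$. The functions $\lambda_j$ are bounded below on $E$ by a positive constant, and $\lambda_N=1$.

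\begin{lemma}\label{crit}
We have
\begin{equation}\label{dS}
\begin{split}
dS={}&\sum_{j=1}^{N-1}\lambda_j\big((x_{j+1}-X_j)\,dY_j+(Y_j-y_{j+1})\,dx_{j+1}\big)\\
&+(x_1-X_N)\,dY_N+(Y_N-\lambda_0y_1)\,dx_1+(\lambda_0-1)\,dz_1.
\end{split}
\end{equation}
At a point where the first line vanishes, $q_{j+1}=\psi_j(q_j)$ for all $j<N$, and
\begin{equation}\label{value}
\phi^k(q_1)=(X_N,Y_N,Z_N),\qquad S=Z_N-z_1-Y_N(X_N-x_1).
\end{equation}
Every critical value of $S$ is the action of a translated point of $\phi^k$.
\end{lemma}

\begin{proof}
By \eqref{df} and \eqref{rec},
$$
dz_{j+1}=e^{g_j}(dz_j-y_j\,dx_j)+Y_j\,dx_{j+1}+(x_{j+1}-X_j)\,dY_j.
$$
Multiplying by $\lambda_j$ and summing over $j$ gives \eqref{dS}. The first line of \eqref{dS} vanishes exactly when $p_{j+1}=P_j$ for all $j<N$. The second assertion follows, because $z_{j+1}=Z_j+Y_j(x_{j+1}-X_j)$ by \eqref{f} and \eqref{rec}. At such a point $\lambda_0$ is the conformal factor of $\phi^k$ at $q_1$. If the second line of \eqref{dS} also vanishes then $\lambda_0=1$ and $(X_N,Y_N)=(x_1,y_1)$, so $q_1$ is a translated point with action $Z_N-z_1=S$.
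\end{proof}

\section{Existence of translated points with bounded action}\label{existence}

Consider for a moment any finite-dimensional Euclidean space $E=V\oplus W$. By a \textit{deformation} of $V$ we mean the image of a continuous map $\gamma:V\rightarrow E$ such that $\gamma(\xi)-\xi$ is bounded. Deformations of $W$ are defined in the same way. For $F:E\rightarrow\R$ we set
$$
c(F)=\inf_{V'}\,\sup_{V'}F,
$$
where $V'$ runs over the deformations of $V$.

\begin{lemma}\label{minimax}
Let $F$ be smooth, bounded above on $V$ and bounded below on $W$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every deformation $W'$ of $W$ we have $c(F)\geq\inf_{W'}F$. In particular $c(F)$ is finite.
\item There is a sequence in $E$ along which $F\rightarrow c(F)$ and $dF\rightarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V'$ and $W'$ be deformations given by maps $\gamma$ and $\gamma'$. Put $T(\xi+\eta)=\gamma(\xi)-\gamma'(-\eta)$ for $\xi\in V$ and $\eta\in W$. The map $\id-T$ is bounded, so it has a fixed point by Brouwer's theorem. This is a zero of $T$. Thus every $V'$ meets $W'$.

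(ii) If there is no such sequence, then for some $\varepsilon\in(0,1)$ we have $|\nabla F|\geq\varepsilon$ on the set $\{|F-c(F)|\leq\varepsilon\}$. The flow of the bounded vector field $-\nabla F/(1+|\nabla F|^2)$ never increases $F$, and on this set it decreases $F$ at rate at least $\varepsilon^2/2$. Its time-$4/\varepsilon$ map therefore sends $\{F\leq c(F)+\varepsilon\}$ into $\{F\leq c(F)-\varepsilon\}$. This map moves points a bounded distance, so it sends deformations of $V$ to deformations of $V$. This contradicts the definition of $c(F)$.
\end{proof}

We now return to the space $E$ of Section \ref{gf}, and take
$$
V=\{v=-u\},\qquad W=\{b=0,\ v=u\}.
$$
For a smooth bounded function $h:\R^n\rightarrow[0,\infty)$ let $S_h=S-h(Y_N)$. By \eqref{quad}, Lemma \ref{minimax} applies to $S_h$.

\begin{lemma}\label{PS}
If $c(S_h)>0$ then $c(S_h)$ is a critical value of $S_h$.
\end{lemma}

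\begin{proof}
Take a sequence as in Lemma \ref{minimax}(ii). By periodicity we may assume that $z_1\in[0,1]$. The first line of \eqref{dS} is not affected by $h$, so $p_{j+1}-P_j\rightarrow0$ for $j<N$. Since $P_j-p_j$ is bounded, all the $p_j$ and $P_j$ stay within bounded distance of $p_1$.

Suppose that $|p_1|\rightarrow\infty$. Then eventually all the $p_j$ lie outside $B$, so that $P_j=p_j$ and $f_j(x_j,Y_j,z_j)=0$. Hence $u\rightarrow0$, $v\rightarrow0$ and $S_h\leq S=uv\rightarrow0$, which contradicts $c(S_h)>0$. Our sequence therefore has a bounded subsequence. Any limit point of it is a critical point with value $c(S_h)$.
\end{proof}

\begin{lemma}\label{upper}
We have $c(S)\leq\pi R^2$.
\end{lemma}

\begin{proof}
Let $\rho\geq0$ be a smooth compactly supported function on $\R$ with $\rho(t)>2\sqrt{R^2-t^2}$ for $|t|\leq R$. Put $h(y)=\int_{-\infty}^{y^1}\rho$, where $y^1$ is the first component of $y$. The shear $(x,y)\mapsto(x-\nabla h(y),y)$ moves every point of $B$ out of $B$, since the slice of $B$ at a given $y$ has diameter less than $\rho(y^1)$.

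At a critical point of $S_h$, Lemma \ref{crit} gives $\lambda_0=1$, $Y_N=y_1$ and
$$
\phi^k(q_1)=\big(x_1-\nabla h(y_1),\,y_1,\,Z_N\big).
$$
As $\phi^k$ preserves $B\times\R$, this forces $p_1\notin B$. Then $q_1$ is fixed by every $\psi_j$, all the $q_j$ are equal to $q_1$, and $S=0$ by \eqref{value}. Thus $S_h$ has no positive critical value, and $c(S_h)\leq0$ by Lemma \ref{PS}. Since $S\leq S_h+\int\rho$, we get $c(S)\leq\int\rho$. This integral can be made arbitrarily close to $\pi R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{crit}, Lemma \ref{PS} with $h=0$ and Lemma \ref{upper}, it remains to show that $c(S)>0$. By Lemma \ref{steps} all the $f_j$ are non-negative, and one of them is positive at some point $b_0$. On the translate $W'=\{b=b_0,\ v=u\}$ of $W$, formula \eqref{quad} gives $S\geq|u|^2$. Moreover $S>0$ at the point of $W'$ where $u=0$. Otherwise all the terms of \eqref{quad} would vanish there, and \eqref{rec} would give $(x_j,Y_j,z_j)=b_0$ and $f_j(b_0)=0$ for all $j$. So $S$ is positive and proper on $W'$, and $c(S)\geq\inf_{W'}S>0$ by Lemma \ref{minimax}(i).
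\end{proof}

\section{Iterated translated points in $\R^{2n}\times S^1$ and $\R^{2n+1}$}\label{iterated}

\begin{proof}[Proof of Theorem \ref{main}]
We will find infinitely many non-trivial iterated translated points that are not fixed by $\phi$. Such points lie in the interior of the support.

Let first $M=\R^{2n}\times S^1$. For every $m$ with $(m-1)!>\pi R^2$, use Proposition \ref{key} to choose a translated point $w_m\in M$ of $\phi^{m!}$ whose action $a_m$ satisfies
\begin{equation}\label{window}
0<|a_m|\leq\pi R^2.
\end{equation}
We claim that
\begin{equation}\label{aperiodic}
\phi^d(w_m)\neq w_m\qquad\text{for }1\leq d\leq m.
\end{equation}
Otherwise the lift of $\phi^d$ would shift all the points above $w_m$ by the same integer in the $z$-direction. Then $a_m$ would be an integer multiple of $m!/d>\pi R^2$, contradicting \eqref{window}.

In particular no $w_m$ is fixed by $\phi$, so we are done if infinitely many of the $w_m$ are distinct. If not, there is a point $w$ such that $w_m=w$ for all $m$ in an infinite set $I$. By \eqref{aperiodic}, $w$ is not periodic. Hence the points $\phi^{l!}(w)$, $l\in I$, are pairwise distinct, and none of them is fixed by $\phi$. Given $l\in I$, choose $m>l$ in $I$. Both $\phi^{l!}$ and $\phi^{m!}$ move $w$ in the $z$-direction and have conformal factor $1$ at $w$. By the chain rule, $\phi^{l!}(w)$ is then a translated point of $\phi^{m!-l!}$, with action $a_m-a_l$. This action is not zero, because $\phi^{m!}(w)\neq\phi^{l!}(w)$.

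Let now $M=\R^{2n+1}$. Conjugation by $(x,y,z)\mapsto(\varepsilon x,\varepsilon y,\varepsilon^2z)$ preserves positivity, takes translated points to translated points and multiplies actions by $\varepsilon^2$. We may thus assume that the isotopy is supported in the slab $\{|z|<\frac12\}$. Regard this slab as an open subset of $\R^{2n}\times S^1$, and extend the isotopy by the identity. The points found above are not fixed, so they lie in the slab, where the lift of the extension is the original map.
\end{proof}

\section{Iterated translated points without positivity}\label{general}

Positivity was used only to prove that $c(S)>0$. In general we obtain a substitute for this inequality by looking near the edge of the support, where $\phi^k$ is $\mathcal{C}^1$-close to the identity.

\begin{proof}[Proof of Theorem \ref{all}]
By Section \ref{iterated} it is enough to take $M=\R^{2n}\times S^1$ and to find, for each $k$, a translated point of $\phi^k$ whose action satisfies \eqref{window}. Note that $\phi^k\neq\id$. Otherwise $\phi$ would preserve an averaged Riemannian metric, and an isometry of a connected manifold that is the identity on a non-empty open set is the identity.

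We use the notation of Sections \ref{gf} and \ref{existence}. Let $\bar c$ be the minimax value defined by the splitting $\bar V=\{v=u\}$, $\bar W=\{b=0,\ v=-u\}$. The proofs of Lemmas \ref{PS} and \ref{upper} apply to $-S$ and $\bar c$ in place of $S$ and $c$, the only change being the sign in the shear. So it suffices to show that $c(S)>0$ or $\bar c(-S)>0$.

Write $(X,Y,Z)$ for the lift of $\phi^k$, and let $s$ be the maximum of the first coordinate $x^1$ on its support. The differential of the lift is uniformly continuous, and is the identity on $\{x^1\geq s\}$. Hence $\|\partial_yY-\id\|\leq\frac12$ on $U=\{x^1>s-\delta\}$ for some $\delta>0$. Then $(x,y,z)\mapsto(x,Y,z)$ is a diffeomorphism of $U$, and \eqref{f} defines a function $f$ on $U$. If $f$ were identically zero then $\phi^k$ would be the identity on $U$, by \eqref{f} and \eqref{df}, contrary to the choice of $s$. So $f(b_0)\neq0$ for some $b_0\in U$.

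Let $G(u,v)=S(b_0,u,v)$, a function on $W\oplus\bar W$. Its differential is the first line of \eqref{dS}. By \eqref{value}, its only possible critical value is $f(b_0)$. Moreover every sequence along which $dG\rightarrow0$ is bounded. Indeed, the $p_j$ and $P_j$ stay within bounded distance of each other, as in the proof of Lemma \ref{PS}, while $x_1$ and $Y_N$ are now fixed.

Suppose that $f(b_0)>0$. The function $-G$ is bounded above on $W$ and bounded below on $\bar W$. By Lemma \ref{minimax}(ii), its minimax value over the deformations of $W$ is a critical value, and so equals $-f(b_0)$. Thus $G\geq f(b_0)/2$ on some deformation $W'$ of $W$. Since $\{b_0\}\times W'$ is a deformation of $W$ in $E$, Lemma \ref{minimax}(i) gives $c(S)>0$. If $f(b_0)<0$, the same argument with $-S$ in place of $S$, and with $W$ and $\bar W$ exchanged, gives $\bar c(-S)>0$.
\end{proof}

\begin{thebibliography}{Chap95}

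\bibitem[AM13]{AM} P.~Albers and W.~J.~Merry, Translated points and Rabinowitz Floer homology, \textit{J. Fixed Point Theory Appl.} \textbf{13} (2013), 201--214.

\bibitem[Bh01]{B} M.~Bhupal, A partial order on the group of contactomorphisms of $\R^{2n+1}$ via generating functions, \textit{Turkish J. Math.} \textbf{25} (2001), 125--135.

\bibitem[Chap84]{Ch84} M.~Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens, \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{298} (1984), 293--296.

\bibitem[Chap95]{Ch95} M.~Chaperon, On generating families, in \textit{The Floer Memorial Volume}, Progr. Math. 133, Birkh\"auser, Basel, 1995, 283--296.

\bibitem[Chek96]{C} Y.~Chekanov, Critical points of quasi-functions and generating families of Legendrian manifolds, \textit{Funct. Anal. Appl.} \textbf{30} (1996), 118--128.

\bibitem[Hof90]{H} H.~Hofer, On the topological properties of symplectic maps, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 25--38.

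\bibitem[HZ94]{HZ} H.~Hofer and E.~Zehnder, \textit{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem[MS26]{MS} M.~Mazzucchelli and S.~Sandon, On flat translated chains of contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$, \textit{arXiv}:2607.11757.

\bibitem[San10]{S10} S.~Sandon, An integer valued bi-invariant metric on the group of contactomorphisms of $\R^{2n}\times S^1$, \textit{J. Topol. Anal.} \textbf{2} (2010), 327--339.

\bibitem[San11]{S11} S.~Sandon, Contact homology, capacity and non-squeezing in $\R^{2n}\times S^1$ via generating functions, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{61} (2011), 145--185.

\bibitem[San12]{S12} S.~Sandon, On iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$, \textit{Internat. J. Math.} \textbf{23} (2012), \textit{arXiv}:1102.4202.

\bibitem[Sch08]{Sch} M.~Schechter, Sandwich pairs in critical point theory, \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2811--2823.

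\bibitem[Th99]{Th} D.~Th\'eret, A complete proof of Viterbo's uniqueness theorem on generating functions, \textit{Topology Appl.} \textbf{96} (1999), 249--266.

\bibitem[VBS19]{VBS} M.~Vermeeren, A.~Bravetti and M.~Seri, Contact variational integrators, \textit{arXiv}:1902.00436.

\bibitem[Vit92]{V} C.~Viterbo, Symplectic topology as the geometry of generating functions, \textit{Math. Ann.} \textbf{292} (1992), 685--710.

\end{thebibliography}

\end{document}
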